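# Loop-erased random walk and the invariance principle on planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yadin and Yehudayoff proved that an invariance principle for the random walk on a planar graph forces its loop-erasure to converge to $\mathrm{SLE}_2$. We prove a strong converse. Suppose that the loop-erased walk from one vertex of a weighted directed planar graph converges, as the mesh tends to zero, to radial $\mathrm{SLE}_\kappa$ for some $\kappa>0$. Then $\kappa=2$, and the random walk converges to Brownian motion. No reversibility, ellipticity or crossing estimate is assumed. Along a sequence of meshes the invariance principle is not necessary, and we find the exact condition: the walk must converge after its last visit to each small disc about its starting point.

## 1. Introduction

Loop-erased random walk (LERW) is the self-avoiding path that remains when the loops of a random walk are removed as they appear. Schramm [12] introduced $\mathrm{SLE}_\kappa$ to describe its planar scaling limit. Lawler, Schramm and Werner [8] proved that on $\mathbb Z^2$ this limit is $\mathrm{SLE}_2$. Yadin and Yehudayoff [18] extended the result to every irreducible planar graph whose random walk converges to Brownian motion.

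Later work also passes from the walk to its loop-erasure or to its loops. Suzuki [14] and Uchiyama [16] treated chordal LERW, Berestycki and Haunschmid-Sibitz [1] massive LERW, and Pang [9] the loop soup. Cai, Croydon, Li and Shiraishi [4] proved universality in three dimensions under Green function estimates.

In the continuum, Brownian motion can be rebuilt from $\mathrm{SLE}_2$ by attaching Brownian loops [11, 2], and Cai [3] showed that this property characterizes chordal $\mathrm{SLE}_2$. In those results the loops are known in advance to be Brownian.

We ask what the limit of the loop-erasure says about a walk whose loops are unknown. If LERW converged from every starting point, its endpoints would reveal harmonic measure. We assume convergence of a single curve, from one point in one domain. We show that this determines the limit of the walk, apart from loops through the starting point. We also show that $\mathrm{SLE}_2$ is the only $\mathrm{SLE}_\kappa$ with $\kappa>0$ that can occur.

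### 1.1. Definitions and notation

Write $\mathbb U$ for the open unit disc, $B(z,r)$ for an open disc, and $K_s=\{|z|\le s\}$. Put $L(z)=\log(1/|z|)$. Paths are interpolated linearly. Weak convergence of curves refers to the uniform distance $\varrho$ modulo increasing reparametrization.

**Planar-irreducible graphs.** We use the setting of [18]. Let $G$ be an infinite weighted directed graph whose vertices form a locally finite subset of $\mathbb C$ containing $0$. Edges are straight segments, and edges with no common endpoint are disjoint. The total weight leaving each vertex is finite, and the associated random walk is irreducible.

Let $\nu_\delta$ be the law of the walk on $\delta G$ from $0$ until it exits $\mathbb U$. Let $\mu_\delta$ be the law of the loop-erasure of its reversal.

**Planar chains.** A *planar chain* is a Markov chain $X$ started at $0$, with finitely many states in $\mathbb U$, which is almost surely absorbed on $\partial\mathbb U$. Its edges obey the disjointness rule above, and inaccessible states are discarded. Cutting the edges of $\delta G$ at $\partial\mathbb U$ gives a planar chain. Two paths of a planar chain that meet as curves share a vertex.

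We write $Y$ for the time reversal of $X$, and put $\lambda=\mathrm{LE}(X)$ and $\gamma=\mathrm{LE}(Y)$. Let $T_s$ be the first time $Y$ is in $K_s$, and let $\theta_s=\arg Y(T_s)$. In particular, $\theta_1$ is the exit angle of $X$.

**Limits.** Unless stated otherwise, $\mathrm{SLE}_\kappa$ means radial $\mathrm{SLE}_\kappa$ in $\mathbb U$ from a uniform boundary point to $0$. Let $\widehat B$ be the reversal of Brownian motion run from $0$ to $\partial\mathbb U$. Inside $\mathbb U$, it is the Doob transform of Brownian motion by $L$.

### 1.2. Main results

Theorem 1.1 of [18] says that if $\delta_n\to0$ and $\nu_{\delta_n}$ converges to Brownian motion stopped on $\partial\mathbb U$, then $\mu_{\delta_n}$ converges to $\mathrm{SLE}_2$. We replace its hypothesis by a necessary and sufficient one.

**Theorem 1.1.** *Let $G$ be planar-irreducible and let $\delta_n\to0$. The following are equivalent.*

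*(a) $\mu_{\delta_n}$ converges weakly to $\mathrm{SLE}_\kappa$ for some $\kappa>0$.*

*(b) $\mu_{\delta_n}$ converges weakly to $\mathrm{SLE}_2$.*

*(c) For every $\rho\in(0,1)$, the part of the walk after its last visit to $K_\rho$ converges weakly to the corresponding part of Brownian motion stopped on $\partial\mathbb U$.*

When all meshes are used, the initial part of the walk is controlled as well.

**Theorem 1.2.** *Let $G$ be planar-irreducible. As $\delta\to0$, the laws $\mu_\delta$ converge to $\mathrm{SLE}_\kappa$ for some $\kappa>0$ if and only if the laws $\nu_\delta$ converge to Brownian motion stopped on $\partial\mathbb U$. In that case $\kappa=2$.*

The difference between the two theorems cannot be removed.

**Proposition 1.3.** *There are positive directed weights on $\mathbb Z^2$ and a sequence $\delta_n\to0$ such that $\mu_{\delta_n}$ converges to $\mathrm{SLE}_2$, but $\nu_{\delta_n}$ does not converge to Brownian motion.*

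We prove that (a) implies (b) and (c) for arbitrary sequences of planar chains. Planarity is needed here. A chain whose states are the initial segments of self-avoiding paths equals its own loop-erasure, and such chains approximate any law on simple curves.

The first difficulty in the proof is that the walk might make many large loops, all of which are erased. Moreover, weak convergence gives no information about the loop-erasure conditioned on its exact past. In Section 4 we obtain crossing estimates by running Wilson's algorithm in two orders and confining the walk with a spiralling branch.

Next we condition the loop-erasure to run around a circle. This determines the law of the exit point of the walk given its last visit to that circle (Section 5). Deconvolution then produces limits of harmonic functions of $Y$. Möbius covariance of SLE gives a recurrence for these limits, and a comparison of two scales forces $\kappa=2$ (Section 6).

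Section 7 proves convergence of the walk. Section 8 proves that (c) implies (b), by applying the theorem of [18] to modified weights.

## 2. Preliminaries

We consider a sequence of planar chains and usually omit the index $n$. Estimates are asserted for all large $n$, after the macroscopic parameters have been fixed. Positive constants $c,C,\alpha$ do not depend on $n$. We pass to subsequences freely. Radii and tolerances are perturbed slightly when an event needs to be a continuity set for the limit law.

### 2.1. Reversal and loop-erasure

Let $p$ and $\mathsf G$ be the transition kernel and Green function of $X$. Then $Y$ is a Markov chain with kernel
$$\widehat p(y,x)=\mathsf G(0,x)\,p(x,y)/\mathsf G(0,y),$$
and it is killed only at $0$.

Let $Z$ be either of $X,Y$, and let $Z^*$ be the other. For a path $\eta$, let $Z^\eta$ be $Z$ started at the tip of $\eta$ and conditioned never to return to $\eta$. Its reversal is $Z^*$, stopped on hitting $\eta$ and conditioned to hit it at the tip. We use three standard facts [7, 17].

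**(L1)** Loop-erasure commutes with reversal in law. This also holds for $Z^\eta$.

**(L2)** Given that $\mathrm{LE}(Z)$ begins with $\eta$, the part of $Z$ after its last visit to the tip has the law of $Z^\eta$. Its loop-erasure is the rest of $\mathrm{LE}(Z)$.

**(L3)** In Wilson's algorithm for $X$, the joint law of the branches from two vertices does not depend on the order in which they are generated.

### 2.2. Harmonic functions

Suppose that $f$ is superharmonic for $Z$ on a finite set which $Z$ leaves almost surely. From each vertex $y$ there is a path out of the set along which $f\le f(y)$. If $f$ is harmonic, there is also one along which $f\ge f(y)$. We call these the *low path* and the *high path* from $y$.

If $f\ge0$ is harmonic off a set $S$, optional stopping gives
$$f(y)\ \ge\ \mathbb P_y[Z\text{ hits }g\text{ before }S]\cdot\min_g f. \tag{2.1}$$
The combination of these paths with planarity is taken from [18].

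### 2.3. Crossing an annulus

A *crossing* of a closed annulus is a curve in it that joins the two boundary circles. Its *winding* is the increment of the argument about the center, from the inner end to the outer end.

Disjoint lifts to the covering strip have the same order at both ends. Hence disjoint crossings have windings differing by less than $2\pi$. For two crossings contained in one self-avoiding path with short edges, a lift of the first meets at most one lift of the second. Their windings therefore differ by less than $4\pi$.

For $\sigma=\pm1$, a *$\sigma$-crossing* is a crossing whose winding, multiplied by $\sigma$, exceeds $3\pi$. A crossing disjoint from a $\sigma$-crossing satisfies $\sigma\cdot\text{winding}>\pi$.

**Lemma 2.1.** *Under (a) or (c), the maximal edge length tends to $0$.*

*Proof.* Otherwise, some edges $e_n$ converge to a nondegenerate segment. Take a small annulus in $\mathbb U\setminus\{0\}$ centered at an interior point of this segment. The edge $e_n$ crosses it with winding of modulus less than $\pi$.

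Under (a), $\gamma$ has a $(+1)$-crossing with probability bounded below. Some edge of this crossing then shares an endpoint with $e_n$, so its length is bounded below. This is impossible, since no subarc of SLE is a segment. Under (c), use $Y$ and $\widehat B$ instead. ∎

From now on we ignore overshoots of one edge.

**Lemma 2.2.** *Let $A',A''$ be disjoint concentric annuli, with $A'$ inside $A''$. Let $D\Subset\mathbb U$ be a concentric open disc containing both. For each large $n$ there is a sign $\sigma$ with the following property.*

*Let $\xi$ be a path containing $\sigma$-crossings of $A'$ and $A''$, and let $y$ be a vertex surrounded by $A'$. Then $X$, started at $y$, hits $\xi$ no later than its exit from $D$ with probability at least $1/2$.*

*Proof.* Suppose that both signs fail, with paths $\xi_+$ and $\xi_-$. Let $f_\pm(y)$ be the probability of exiting $D$ without hitting $\xi_\pm$. There are high paths crossing $A'$ on which $f_+>1/2$ and $f_->1/2$, respectively.

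These paths avoid $\xi_+$ and $\xi_-$, respectively. Their windings in $A'$ are thus greater than $\pi$ and less than $-\pi$, so they share a vertex there. From this vertex the walk has positive probability of exiting $D$ while avoiding both $\xi_+$ and $\xi_-$. Its crossing of $A''$ would have winding both greater than $\pi$ and less than $-\pi$. ∎

## 3. Preliminaries for SLE

Put $b=(6-\kappa)/(2\kappa)$. Recall that SLE avoids the boundary after time $0$ when $\kappa\le4$. When $\kappa>4$, its last boundary point differs from its starting point [6, 10]. We use two further facts.

**(S1) Support.** Let $\Gamma$ be a smooth simple arc from $\partial\mathbb U$ into $\mathbb U\setminus\{0\}$. With positive probability, radial SLE from $\Gamma(0)$ has an initial segment within any prescribed $\varrho$-distance of $\Gamma$. This follows from [15] by local absolute continuity with chordal SLE.

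**(S2) Change of target** [13]. Consider radial SLEs from the same point, aimed at $w$ and at $z$. Stop them before they approach or separate these two points. The density of the first law with respect to the second is $\Theta_t/\Theta_0$, where
$$\Theta_t=\Big(\frac{P_t(w)}{P_t(z)}\Big)^{b}\Big(\frac{\operatorname{crad}_t(z)}{\operatorname{crad}_t(w)}\Big)^{b(\kappa-2)/4}.$$
Here $P_t$ is the Poisson kernel of the remaining domain with pole at the tip, and $\operatorname{crad}_t$ is the conformal radius in that domain.

Given $z$ and $r$, put
$$A_j=\{\zeta:4^jr\le|\zeta-z|\le2\cdot4^jr\},\qquad D_j=B(z,3\cdot4^jr),\qquad R=4^7r.$$
Let $\tau$ be the initial segment of a curve from $\partial\mathbb U$, up to its first hit of $\overline{B(z,R)}$.

Given signs $\sigma_j$, consider the curves that enter $B(z,r)$ and have, for each $1\le j\le6$, a crossing of $A_j$ with $\sigma_j\cdot\text{winding}>8\pi$. Let $\Pi$ be the interior of this set of curves.

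**Lemma 3.1.** *There exists $c_0=c_0(\kappa)>0$ such that the following holds. Let $k\ge1$, let $D_{7+2k}\Subset\mathbb U\setminus\{0\}$, and fix any signs $\sigma_j$. There is a set $O$ of curves, each containing a $\sigma_j$-crossing of $A_j$ for all $8\le j\le7+2k$, such that $\mathrm{SLE}_\kappa$ satisfies*
$$\mathbb P[\tau\in O,\ \Pi]\ \ge\ c_0\,\mathbb P[\tau\in O]>0 .$$

It is essential that $c_0$ does not depend on $k$.

*Proof.* Choose a smooth simple arc from $\partial\mathbb U$ to $\partial B(z,R)$ which avoids $0$, spirals as required in the outer annuli, and is radial between radii $3R$ and $R$. Let $O$ be a small neighborhood of this arc. By (S1), it has positive probability.

Fix $\tau\in O$. Let $\psi$ map $\mathbb U$ conformally onto the remaining domain, with $\psi(0)=z$ and with $1$ sent to the tip. Put $w=\psi^{-1}(0)$.

We claim that $|w-1|\ge c$. Join $z$ to the tip by a segment. Join $0$, outside $B(z,2R)$, to the point of $\partial B(z,2R)$ opposite the radial piece. The extremal distance between these two curves is at least $(\log2)/2\pi$. The second curve ends at bounded hyperbolic distance from $z$. Thus, if $|w-1|$ is small, both preimages cross $\{|w-1|<|\zeta-1|<c\}$. Their extremal distance is then at most $\pi/\log(c/|w-1|)$, which proves the claim.

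Suppose that $\mathbb P[\Pi\mid\tau]\to0$ along some sequence of configurations. By Koebe's theorems, we may assume that the maps $(\psi_i-z_i)/r_i$ converge locally uniformly and that $w_i\to w\in\overline{\mathbb U}\setminus\{1\}$. We may also fix the six inner signs. The point $w$ lies outside the limiting preimage of $B(z,R)$.

Choose a smooth arc from $1$ to a point near $0$, avoiding $w$, whose image spirals through $A_6,\dots,A_1$ as required by $\Pi$. By (S1), SLE aimed at $0$ follows this arc closely with positive probability. On that event, the density in (S2) for the target $w_i$ has a positive limit; if $|w|=1$, use Schwarz reflection near $w$. Fatou's lemma gives a contradiction. ∎

## 4. Planarity and crossing estimates

Call $Z$ *regular* if there are $\Lambda\ge2$ and a positive function $c(\cdot)$ with the following property. Let $\vartheta\in(0,1)$, let $B(z,\Lambda r)\Subset\mathbb U\setminus\{0\}$, and let $n$ be large. Then
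$$\mathbb P_y[Z\text{ hits }g\text{ before leaving }B(z,\Lambda r)]\ge c(\vartheta)$$
for every vertex $y\in B(z,r)$ and every connected union of edges $g\subset B(z,r)$ of diameter at least $\vartheta r$.

### 4.1. From the loop-erasure to the walk

**Proposition 4.1.** *Under (a), $X$ is regular.*

*Proof.* Fix $k$ with $2^{-k}\le c_0/16$, and use the notation of Lemma 3.1. Let $y\in B(z,r)$, and let $g$ be a connected union of edges containing a crossing of $A_3$. Define
$$f(x)=\mathbb P_x[X\text{ hits }g\text{ before leaving }D_{7+2k}].$$
We first show that
$$f(y)\ge c_0/16. \tag{4.1}$$

Let $S$ be the set of vertices in $D_4$ of the low path from $y$. Choose $\sigma_4$ so that every $\sigma_4$-crossing of $A_4$ meets this path. Choose $\sigma_3$ so that every $\sigma_3$-crossing of $A_3$ meets $g$. Choose the signs for the pairs
$$(A_1,A_2),\quad(A_5,A_6),\quad(A_8,A_9),\ \dots,\ (A_{6+2k},A_{7+2k})$$
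by Lemma 2.2. There are finitely many possible choices. By (L1) and Lemma 3.1, for large $n$ the reversal of $\lambda$ satisfies
$$\mathbb P[\tau\in O,\ \Pi]\ge\tfrac12c_0\,\mathbb P[\tau\in O]>0. \tag{4.2}$$

Let $\xi$ be the branch from $y$ to $\partial\mathbb U$ in Wilson's algorithm. Let $\mathcal G$ be the event that $\xi$ has crossings of $A_5$ and $A_6$ of the chosen sign, and that its reversal begins with a curve in $O$.

*First order.* Generate $\lambda$, and suppose that $\{\tau\in O\}\cap\Pi$ occurs. Since $\lambda$ is self-avoiding, all its crossings of $A_j$ are $\sigma_j$-crossings for $j\le6$. In particular, $\lambda$ visits $S$ and then $g$ before it reaches $D_2$.

With conditional probability at least $1/2$, the walk from $y$ hits $\lambda$ by the time it exits $D_2$. In that case $\mathcal G$ occurs, and $\lambda$ visits $S$ and then $g$ before it meets $\xi$.

*Second order.* Generate $\xi$ first. Now $\lambda$, up to its meeting with $\xi$, is the loop-erasure of an independent copy of $X$ stopped on $\xi$. By (L3),
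$$\tfrac12\mathbb P[\tau\in O,\ \Pi]\le\mathbb P[\mathcal G,\ X\text{ visits }S\text{ and then }g\text{ before }\xi].$$
On $\mathcal G$, a walk from $S$ leaves $D_{7+2k}$ without hitting $\xi$ with probability at most $2^{-k}$. Also, $f\le f(y)$ on $S$. The right side is therefore at most
$$(f(y)+2^{-k})\,\mathbb P[\mathcal G,\ X\text{ visits }S\text{ before }\xi].$$

On $\mathcal G$, a walk from $S$ hits $\xi$ by its exit from $D_6$ with probability at least $1/2$. When it does so, $\lambda$ joins $\xi$ inside $B(z,R)$, and hence $\tau\in O$. We conclude that
$$\tfrac12\mathbb P[\tau\in O,\ \Pi]\le2(f(y)+2^{-k})\,\mathbb P[\tau\in O].$$
Together with (4.2), this proves (4.1).

Now let $g$ be as in the definition of regularity, and let $f$ be the probability of hitting it before leaving $B(z,2r)$. Take vertices $y,y'$ in a disc of radius $4^{-8-2k}\vartheta r$ centered in $B(z,r)$, with $f(y')>0$. The union of $g$ and the high path from $y'$ is connected and has diameter at least $\vartheta r$. By (4.1) and (2.1), $f(y)\ge cf(y')$.

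Every fixed disc contains vertices for large $n$, by (S1). A chain of overlapping discs from $g$ to $y$ completes the proof. ∎

### 4.2. The reversed walk

**Lemma 4.2.** *If $Z$ is regular, so is $Z^*$. Under either (a) or (c), both $X$ and $Y$ are regular.*

*Proof.* Let $f$ be the probability that $Z^*$ hits $g$ before leaving $D=B(z,2\Lambda r)$. Let $g_-$ be the low path from $y$, stopped just before it leaves $B(z,2r)$.

A *visit* is a maximal time interval spent in $D$ during which the path meets $B(z,2r)$. Let $N$ be the number of visits. Let $N'$ be the number of visits during which $Z$ hits $g$ and then $g_-$. Regularity of $Z$ gives $\mathbb EN'\ge c(\vartheta)\mathbb EN$.

Read backwards, $N'$ counts the visits during which $Z^*$ hits $g_-$ and then $g$. Hence $\mathbb EN'\le f(y)\mathbb EN$. Since $0<\mathbb EN<\infty$, we get $f(y)\ge c(\vartheta)$.

It remains to show that $Y$ is regular under (c). Define $f$ and $g_-$ for $Y$, with $D=B(z,4r)$. After first entering $B(z,2r)$, the process $\widehat B$ has probability at least $c(\vartheta)$ of making a small circuit about every point of a fine net, twice, without leaving $B(z,3r)$. By weak convergence, $Y$ has conditional probability at least $c(\vartheta)$ of hitting $g_-$ and then $g$ before leaving $D$. This probability is at most $f(y)$. ∎

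Regularity has the following usual consequences in $\mathbb U\setminus\{0\}$, with constants independent of the scale.

**(R1)** The walk follows a prescribed polygonal route, within a prescribed tolerance, with probability bounded below in terms of the ratio of length to tolerance. To see this, hit small connected sets of edges placed successively along the route.

**(R2)** Nonnegative harmonic functions satisfy Harnack's inequality. This follows from (2.1) applied to a high path. In particular, bounded sequences of harmonic functions have locally uniform subsequential limits, and these limits are continuous.

**(R3)** Suppose that a path joins $B(y,r)$ to the complement of $B(y,r')$. The walk from $y$ reaches distance $r'$ without hitting it with probability at most $C(r/r')^\alpha$. The same holds with the path replaced by one side of a fixed circle. This follows by iteration over scales.

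We also use (R1) in the following form, which we call the *two-route argument*. Suppose that two routes start at $y$, and that $g$ meets the union of any two trajectories following them. Then, for one of the routes, $g$ meets every trajectory following it. The probability in (2.1) is therefore bounded below.

## 5. Behavior near a circle

In this section $X$ and $Y$ are regular. Let $\mathcal C\subset\mathbb U$ be a circle surrounding $0$. Let $K$ be the closed side of $\mathcal C$ on which $Z$ starts, and put $d=\operatorname{dist}(\cdot,K)$.

Fix a small $d_0>0$. Let $\Phi$ be a $[0,1]$-valued function of a path, which depends only on the part of the path from its first visit to $\{d\ge d_0\}$ onwards.

A *finger* at $x\in\mathcal C$ is a smooth simple arc $J$ that starts at $x$ and otherwise avoids $K$. A path is *$(J,\beta)$-hugging* if both of the following hold:

- it passes within $\beta$ of every point of $\mathcal C$;
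- it consists of a path in $K$ followed by a path within $\varrho$-distance $\beta$ of $J$.

**Proposition 5.1.** *Along a subsequence, there is a continuous function $u$ near $\mathcal C$ with the following properties.*

*(1) If $\ell$ is the last time $Z$ is in $K$, then*
$$\mathbb E\big[\Phi(Z[\ell,\mathrm{end}])\,\big|\,Z[0,\ell]\big]-u(Z(\ell))\to0\quad\text{in }L^1.$$

*(2) For every $\varepsilon>0$ there is $\rho_0>0$ such that, for every finger $J\subset B(x,\rho_0)$ at $x$, all sufficiently small $\beta$, all large $n$ and every $(J,\beta)$-hugging path $\eta$ for which $Z^\eta$ is defined,*
$$|\mathbb E\Phi(Z^\eta)-u(x)|\le\varepsilon,\qquad \mathbb P[Z^\eta\text{ visits }K]\le\varepsilon.$$

### 5.1. A boundary Harnack principle

Define
$$h_n(y)=\mathbb P_y[Z\text{ avoids }K],\qquad f_n(y)=\mathbb E_y[\Phi;\ Z\text{ avoids }K].$$
Both functions are harmonic in $\{0<d<d_0\}$. Let $\bar h_n$ be the maximum of $h_n$ near the *reference circle* $\{d=d_0/2\}$.

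By (R2) and (R3), along a subsequence $h_n/\bar h_n$ and $f_n/\bar h_n$ converge uniformly on $\{d\le d_0/2\}$. The limits $h$ and $f$ are continuous and vanish on $K$, and $h>0$ off $K$.

**Lemma 5.2.** *The ratio $u=f/h$ extends continuously to $\mathcal C$.*

*Proof.* We adapt the iteration of De Silva and Savin [5]. Put $Q(x,r)=B(x,r)\setminus K$, and let $w$ be a linear combination of $f$ and $h$. We claim that there are $\iota,N>0$ such that, for small $r$, the conditions
$$w\ge-1\ \text{ on }Q(x,r),\qquad w\ge N\ \text{ on }Q(x,r)\cap\{d\ge\iota r\} \tag{5.1}$$
imply $w\ge0$ on the normal segment of length $r$ at $x$.

By (R1), a walk from $Q(x,r/2)\cap\{d\ge\iota r/2\}$ reaches $\{d\ge\iota r\}$ before leaving $Q(x,r)$ with probability at least $2a$. Here $a>0$ does not depend on the small number $\iota$. Also by (R1), a walk from $Q(x,r/2)$ reaches $\partial B(x,r)$ within the strip $\{0<d<\iota r\}$ with probability at most $e^{-c/\iota}$.

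Choose $\iota$ so that $e^{-c/\iota}\le a$, and put $N=1/a$. Apply optional stopping to the discrete functions and pass to the limit. This gives $w\ge-a$ on $Q(x,r/2)$, and
$$w\ge2aN-1=aN\quad\text{on }Q(x,r/2)\cap\{d\ge\iota r/2\}.$$
Thus $w/a$ satisfies (5.1) at radius $r/2$. Iteration proves the claim.

Let $z$ be the point at distance $r$ along the normal at $x$. The high path of $h_n$ from a point of $Q(x,r)$ leaves $B(x,3r)$ and stays a positive distance from $K$. Consider the two routes from $z$ that go out to $\partial B(x,2r)$ and follow it into $K$ in opposite directions. The two-route argument gives
$$h\le Ch(z)\quad\text{on }Q(x,r).$$

Let $m_-$ and $m_+$ be the infimum and supremum of $u$ on $Q(x,4r)$, and suppose that $m_-<m_+$. One of the nonnegative functions
$$\frac{f-m_-h}{m_+-m_-},\qquad\frac{m_+h-f}{m_+-m_-}$$
is at least $h(z)/2$ at $z$. Call it $w_0$. By (R2), $w_0\ge ch(z)$ on $Q(x,r)\cap\{d\ge\iota r/2\}$.

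For a large constant $C'$, the function $(C'w_0-h)/(Ch(z))$ satisfies (5.1), with radius $r/2$, at every point of $\mathcal C\cap B(x,r/2)$. Hence $w_0\ge h/C'$ on $Q(x,r/4)$. The oscillation of $u$ there is at most $(1-1/C')(m_+-m_-)$, and iteration proves the lemma. ∎

We extend $u$ continuously into $K$.

### 5.2. Proof of Proposition 5.1

Choose $\rho$ so that $u$ has small oscillation on every $Q(x,\rho)$, and let $\rho'\ll\rho$.

*Part (1).* Let $T$ be the first time after $\ell$ at which $d\ge\rho'$. After time $\ell$, the walk is the Doob transform of $Z$ by $h_n$. The conditional expectation in (1) therefore equals that of $(f_n/h_n)(Z(T))$.

Once $Z^*$ comes within $\rho'$ of $K$, it hits $K$ before moving distance $\rho/4$ with probability at least $1-C(\rho'/\rho)^\alpha$. So $|Z(T)-Z(\ell)|\le\rho/2$ with at least this probability. Let $n\to\infty$, then $\rho'\to0$, and then $\rho\to0$.

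*Part (2).* Let $\rho_0\ll\rho'$. Let $q(y)$ be the probability that $Z^*$, started at $y$, first hits $\eta$ at its tip. Let $\bar q$ be the maximum of $q$ near the reference circle. The walk $Z^*$ crosses this circle before it hits $\eta$. By (R2) and time reversal, for any set $F$,
$$\mathbb P[Z^\eta\text{ visits }F]\le C\max_Fq/\bar q. \tag{5.2}$$

Take a small circle about the free end of $J$. Consider two routes that start at the point of this circle opposite $J$, and follow it in opposite directions until they cross $J$. Trajectories along these routes, stopped on $\eta$, form a circuit about the tip together with a short subarc of $\eta$.

The high path of $q$ from outside this circuit ends at the tip and otherwise avoids $\eta$. The two-route argument and (R2) therefore give $q\le C(J)\bar q$ outside a small disc about the free end. By (R3) and the hugging property,
$$q\le\varepsilon'\bar q\ \text{ on }\{d\le\beta\},\qquad\text{where }\varepsilon'=C(J)\beta^\alpha. \tag{5.3}$$
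For vertices deep in $K$, note that the walk must pass near $\mathcal C$ to reach the tip.

If $y\notin B(x,\rho/4)$ and $q(y)>\varepsilon'\bar q$, the high path from $y$ reaches $B(x,2\rho_0)$ while avoiding $\{d\le\beta\}$. Two routes along $\partial B(x,\rho/8)$ into $K$ show that $q(y)\le C(\rho)\bar q$.

Apply (R3) once more, and use (5.2) and (5.3). For $F=K\cup(\{d<\rho'\}\setminus B(x,\rho/2))$, we obtain
$$\mathbb P[Z^\eta\text{ visits }F]\le C(\rho)(\rho')^\alpha+C\varepsilon'. \tag{5.4}$$
This proves the second assertion of (2). It also shows that, with high probability, $Z^\eta$ first leaves $B(x,\rho/2)$ at a vertex $y$ with $d(y)\ge\rho'$.

Define $h^\eta$ and $f^\eta$ like $h_n$ and $f_n$, with $\eta$ in place of $K$. Let $m$ be the maximum of $h_n$ and $h^\eta$ on $\{d\le2\rho_0\}$. Stopping on $K\cup\eta$ gives
$$|h^\eta-h_n|\le m,\qquad|f^\eta-f_n|\le m.$$
By (R3), $m\le C\rho_0^\alpha(\bar h_n+m)$, so $m\le2C\rho_0^\alpha\bar h_n$. Since $h_n(y)\ge c(\rho')\bar h_n$,
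$$\Big|\frac{f^\eta(y)}{h^\eta(y)}-\frac{f_n(y)}{h_n(y)}\Big|\le C(\rho')\rho_0^\alpha .$$
The first ratio is the conditional expectation of $\Phi(Z^\eta)$ given $y$. The second is close to $u(x)$. Choosing $\rho,\rho',\rho_0,\beta$ in this order completes the proof. ∎

## 6. Identification of the exit kernel

In this section and in Section 7.1 we assume (a).

### 6.1. Passing to a smaller disc

**Lemma 6.1.** *We have $\kappa\le4$. Moreover, fix $r\in(0,1)$, stop $X$ on leaving $r\mathbb U$, and rescale by $1/r$. After weighting by suitable positive functions of the exit point, the resulting planar chains satisfy (a) with the same $\kappa$, along a subsequence.*

*Proof.* Let $r'<r$. Let $\Psi$ be a continuous $[0,1]$-valued function of a curve from $0$ stopped at radius $r'$. Apply Proposition 5.1 with $Z=Y$ and $K=\{|z|\ge r\}$. Take $\Phi$ to be $\Psi$ of the loop-erasure of the reversed path.

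By (1), the conditional expectation of $\Psi$ for the LERW in $r\mathbb U$, given its exit point $x$, is asymptotically $u(x)$.

By (S1), $\gamma$ begins with a $(J,\beta)$-hugging path with probability bounded below. By (2), (L1) and (L2), the conditional expectation of $\Psi$ on this event approximates $u(x)$. In the limit $n\to\infty$, the rest of the curve is radial SLE in the slit domain. As $\beta\to0$ and then $J$ shrinks, this marked domain converges to $(r\mathbb U,x)$ in the Carathéodory sense. Hence $u(x)$ is the expectation of $\Psi$ for the reversal of radial $\mathrm{SLE}_\kappa$ in $r\mathbb U$ from $x$.

By (R3), the part of the LERW after it first reaches radius $r'$ is small with high probability when $r'$ is close to $r$. Thus the reversed SLE first reaches the boundary at its endpoint, which forces $\kappa\le4$. It also follows that the whole LERW converges to radial $\mathrm{SLE}_\kappa$ started from the limiting exit law.

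By (R1), this exit law charges every arc. For any fixed partition into equal arcs, bounded weights give all the arcs equal mass. Refining the partition sufficiently slowly gives a uniform starting point in the limit. The weighted walk is a Doob transform, so it is again a planar chain. ∎

Weighting by the exit point does not change the transition kernel of the reversed walk.

### 6.2. Möbius covariance

Now apply Proposition 5.1 with $Z=X$ and with $\Phi$ a continuous function of the exit point. The values $u(x)$ define probability measures $\omega_x^K$ on $\partial\mathbb U$, depending continuously on $x\in\partial K$. Write $P(w,\zeta)=(1-|w|^2)/|\zeta-w|^2$.

**Lemma 6.2.** *The kernel $\omega^{K_s}$ depends only on $\kappa$ and $s$, and it commutes with rotations and reflections. Let $M$ be a Möbius automorphism of $\mathbb U$ with $M(K)=K_s$, and put $w=M(0)$. Then*
$$M_*\omega_x^K(d\zeta)=c(x)\,P(w,\zeta)^{1-b}\,\omega^{K_s}_{M(x)}(d\zeta), \tag{6.1}$$
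*where $c(x)$ is a normalizing factor.*

*Proof.* Let $\mathbf S$ be the law of $\mathrm{SLE}_\kappa$, and let $\mathbf S^w=M_*\mathbf S$. Under $\mathbf S^w$, the target is $w$ and the starting point has density $P(w,\cdot)$.

Let $J$ be a short radial finger at $x'=M(x)$. Let $\Gamma$ be a smooth simple arc with three parts. It first runs backwards along $J$. It then goes around $K_s$ at distance about $\beta/4$ inside the boundary, stopping about $\beta/4$ short of $x'$. It ends with an inward radial slit of fixed length less than $s-|w|$.

Let $\Delta$ be a tiny disc about $\Gamma(0)$, and fix a tolerance much smaller than $\beta$. We compare two events.

- $O$: after its last visit to $\Delta$, the curve follows $\Gamma$ within this tolerance and then remains in $K_s$.
- $E=\{T<\infty\}$. Here $T$ is the first time at which the curve has followed $\Gamma$ since its most recent visit to $\Delta$, having avoided the interior of $K_s$ before that visit.

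By (S1), $E$ has positive probability. On $E$, as $\beta\to0$, the marked domain at time $T$ converges in the Carathéodory sense to the interior of $K_s$ minus the slit, marked at the tip of the slit. The convergence is uniform on $E$, as seen from either $0$ or $w$.

The exterior of $K_s$ is cut off by a crosscut that shrinks to a boundary point other than the tip. Since $\kappa\le4$, the conditional probability of $O$ given $E$ tends to $1$ under both laws. Also, $\Theta_T$ in (S2) tends to a constant. Hence, on $E$ and up to time $T$,
$$\frac{d\mathbf S^w}{d\mathbf S}=(\mathrm{const}+o(1))\,P(w,\zeta)^{1-b}, \tag{6.2}$$
where $\zeta$ is the starting point.

The event $O$ is determined by the reversed curve up to its first visit to $\Delta$. On $O$, that segment is hugging. Use (L2) and Proposition 5.1(2), for $K_s$ and for $K$. Let $n\to\infty$, then $\beta\to0$, and then shrink $J$.

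The second assertion of Proposition 5.1(2) shows that the conditional probability of $E$ given $O$ tends to $1$ under both laws. The first shows that the law of $\zeta$ given $O$ tends to $\omega_{x'}^{K_s}$ under $\mathbf S$, and to $M_*\omega_x^K$ under $\mathbf S^w$.

Now (6.2) gives (6.1). We have also expressed $\omega^{K_s}$ in terms of $\mathbf S$ alone, which gives the remaining assertions. ∎

### 6.3. Harmonic functions of the reversed walk

By symmetry, there are real numbers $k_m(s)=k_{-m}(s)$ such that
$$\int\zeta^m\,\omega_x^{K_s}(d\zeta)=k_m(s)\,e^{im\arg x}.$$

**Lemma 6.3.** *All $k_m(s)$ are nonzero, and $\theta_s$ is asymptotically uniform. Put*
$$a_m=1/k_m,\qquad F_m(z)=a_m(|z|)\,e^{im\arg z}.$$

*(1) For each $\rho$, the $Y$-harmonic functions $v_m(y)=a_m(\rho)\,\mathbb E_y[e^{im\theta_\rho}]$ converge to $F_m$, locally uniformly in $\{\rho<|z|<1\}$.*

*(2) For all $m$ and $s$,*
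$$(m+b)\,a_{m+1}(s)+(m-b)\,a_{m-1}(s)=m\,(s+s^{-1})\,a_m(s). \tag{6.3}$$

*Proof.* Let $M,K,w$ be as in Lemma 6.2. Let $x$ be the last point of $X$ in $K$, and let $\zeta=M(Y(0))$. Let $\Xi$ be a bounded function of $X$ up to its last visit to $K$. Proposition 5.1(1) and (6.1) give
$$\mathbb E\big[\Xi\,\zeta^{-j}P(w,\zeta)^{b-1}\big]=k_j(s)\,\mathbb E\big[\Xi\,c(x)\,e^{-ij\arg M(x)}\big]+o(1). \tag{6.4}$$

Take $\Xi=1$. Let $\pi_M$ be a subsequential limit of the law of $M(x)$ weighted by $c(x)$. Then the $j$th Fourier coefficient of $P(w,\cdot)^b$ equals $k_j(s)$ times that of the positive measure $\pi_M$.

Take $w=s/2$ and expand
$$P(w,\zeta)^b=(1-w^2)^b(1-w\zeta)^{-b}(1-w/\zeta)^{-b}.$$
Since $b>0$, all terms have positive coefficients. It follows that $k_j(s)\ne0$, and that
$$|a_j(s)|\le C(s)^{|j|}. \tag{6.5}$$

With $M$ the identity and $\Xi=1$, (6.4) now shows that $\theta_s$ is asymptotically uniform.

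Next take $\Xi=a_m(\rho)e^{im\theta_\rho}$. Applying (6.4) at radius $\rho$ gives
$$\mathbb E[\Xi\,e^{-ij\theta_1}]\to\mathbf 1_{\{j=m\}}. \tag{6.6}$$
Apply (6.4) at a radius $s>\rho$. By the Markov property of $Y$, we may replace $\Xi$ on the right by $v_m(x)$. Thus every subsequential limit of $v_m$ has the Fourier coefficients of $F_m$ on each circle. With (R2), this proves (1).

Let $\mathcal D$ be the operator that multiplies the $j$th Fourier coefficient by $a_j(s)$. For $M$ close to the identity, (6.4) and (6.6) give, on $\partial K_s$,
$$\pi_M=\mathcal D\big(P(w,\cdot)^b\big),\qquad (F_m\circ M^{-1})\,\pi_M=\mathcal D\big((M^{-1})^mP(w,\cdot)^b\big). \tag{6.7}$$
The functions to which $\mathcal D$ is applied extend analytically to an arbitrarily wide annulus when $M$ is close enough to the identity. By (6.5), the series converge uniformly and can be differentiated in $M$. In particular, (6.7) holds pointwise for the densities.

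Let $M_t$ be the group of hyperbolic rotations about the point $s$. With a suitable speed, $M_t^{-1}$ acts on $\partial\mathbb U$ by
$$\theta\mapsto\theta+t\,V(\theta)+O(t^2),\qquad V(\theta)=\tfrac12(s+s^{-1})-\cos\theta.$$
Also, $P(M_t(0),e^{i\theta})=|(M_t^{-1})'(e^{i\theta})|=1+t\sin\theta+O(t^2)$.

Evaluate (6.7) at the fixed point $s$, which has argument $0$, and differentiate at $t=0$. This gives
$$\mathcal D\big((imV(\theta)+b\sin\theta)e^{im\theta}\big)(0)=a_m(s)\,\mathcal D(b\sin\theta)(0)=0.$$
Expanding the sine and cosine yields (6.3). ∎

### 6.4. The value of $\kappa$

**Lemma 6.4.** *Let $D$ be a disc, and let $A$ be positive and continuous near $\overline D$. Let $\mathcal F$ be a family of functions harmonic near $\overline D$ whose span is dense in $C(\partial D)$. Suppose that each $A\psi$, $\psi\in\mathcal F$, is a uniform limit of $Y$-harmonic functions near $\overline D$.*

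*Then the exit law of $Y$ from $D$, started at $y_n\to y\in D$, converges to harmonic measure from $y$ weighted by $A(y)/A(\cdot)$. The same holds for discs $D_n\to D$.*

*Proof.* By optional stopping, a subsequential limit $\pi$ satisfies $\int A\psi\,d\pi=A(y)\psi(y)$ for every $\psi\in\mathcal F$. These identities determine $\pi$. ∎

**Proposition 6.5.** *We have $\kappa=2$. For $m\ne0$, the function $LF_m$ is a nonzero multiple of $\bar z^{-m}-z^m$. Moreover, $a_1(s)\to1$ as $s\to1$.*

*Proof.* We have $a_0=1$ and $|a_1|\ge1$. By induction, (6.3) gives, for each $m\ge1$,
$$a_m(s)/a_1(s)\sim C_m\,s^{1-m}\quad\text{as }s\to0,\qquad C_m>0. \tag{6.8}$$

Let $r_n\to0$ slowly, and rescale by $1/r_n$. Keep the name $Y$ for the rescaled reversed walk. Let $Y'$ be the reversal of the rescaled walk stopped on leaving $\mathbb U$. By Lemmas 6.1–6.3 and a diagonal choice, we may assume that:

- $Y$ is regular on $\mathbb C\setminus\{0\}$;
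- $F_m(r_n\,\cdot)$ is approximated by $Y$-harmonic functions, with relative error $o(1)$ on compact subsets of $\mathbb C\setminus\{0\}$;
- $F_m$ is a locally uniform limit of $Y'$-harmonic functions on $\mathbb U\setminus\{0\}$.

The real part of $F_1(r_nz)/a_1(r_n)$ is positive in the right half-plane. By (R2), along a subsequence,
$$F_1(r_nz)/a_1(r_n)\to A(z)/\bar z,$$
where $A$ is positive, continuous and radial. By (6.8), $F_m(r_nz)/a_m(r_n)\to A(z)\bar z^{-m}$ for every $m\ge1$.

By Runge's theorem, the functions $z^{-m}$ and $\bar z^{-m}$, $m\ge1$, have dense span on the boundary of each closed disc avoiding $0$. Lemma 6.4 now shows that every locally uniform limit of $Y$-harmonic functions is $A$ times a harmonic function.

Let $q_n(y)$ be the probability that $Y$, started at $y$, is killed before leaving $\mathbb U$. Then $Y'$ is the Doob transform of $Y$ by $q_n$. By (R2) and (R3), a subsequence of the normalized functions $q_n$ converges to a positive function $q$ on $\mathbb U\setminus\{0\}$ that vanishes on $\partial\mathbb U$. Since $q/A$ is harmonic, Bôcher's theorem gives $q/A=cL$.

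Multiplying a $Y'$-harmonic function by $q_n$ gives a $Y$-harmonic function. Hence $LF_m$ is harmonic. By Lemma 6.3(1), $F_m$ is bounded near $\partial\mathbb U$. Therefore
$$La_m=c_m\sinh(mL)\qquad(m\ne0),$$
with $c_m\ne0$. Equation (6.3) for $m=1$ becomes
$$(1+b)\,c_2\sinh(2L)+(1-b)L=c_1\sinh(2L).$$
This holds for all $L>0$. Thus $b=1$, and $\kappa=2$.

Finally, $k_1(s)=\lim\mathbb E\,e^{i(\theta_1-\theta_s)}$ depends only on $\kappa$ and $s$. By [8], we may compute it using simple random walk. Its limit as $s\to1$ is therefore $1$. ∎

This proves that (a) implies (b).

## 7. Convergence of the random walk

### 7.1. Proof that (a) implies (c)

Let $D\Subset\mathbb U\setminus\{0\}$ be a disc, and let $D^*$ be its reflection in $\partial\mathbb U$. By Runge's theorem, there is a polynomial $Q$ that approximates a given polynomial on $\overline D$ and approximates $0$ on $\overline{D^*}$. The function $Q(z)-Q(1/\bar z)$ is a combination of the functions $z^m-\bar z^{-m}$. Their span, over $m\ne0$, is closed under conjugation, so it is dense in $C(\partial D)$.

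Apply Lemma 6.4 with $A=1/L$. The exit laws of $Y$ from discs converge to those of $\widehat B$. By the strong Markov property, the positions of $Y$ after successive displacements of a fixed small size converge jointly to those of $\widehat B$. Letting that size tend to $0$ gives:
$$\text{if }y_n\to y\text{ and }\rho<|y|<1,\text{ then }Y[0,T_\rho]\text{ from }y_n\text{ converges to }\widehat B\text{ from }y\text{ stopped on }K_\rho. \tag{7.1}$$

Since $\theta_s$ is asymptotically uniform, $Y[T_s,T_\rho]$ has the required limit for every $s\in(\rho,1)$. The next lemma completes the proof of (c).

**Lemma 7.1.** *For every $r>0$,*
$$\lim_{s\to1}\limsup_n\mathbb P[\operatorname{diam}Y[0,T_s]\ge r]=0.$$

*Proof.* Fix $\varepsilon\ll r$, and let $v=v_1$ be the function in Lemma 6.3(1) for the radius $1/4$. We show that each of the following events has probability at least $1-\varepsilon$, for suitable $\rho<3/4<s<s'<1$.

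*(i) $|v(Y(t))-Y(0)|\le\varepsilon$ for all $t\le T_s$.* The process $v(Y(t))-Y(0)$ is a martingale up to $T_s$. Its second moment at $T_s$ tends to
$$a_1(s)^2-2a_1(s)k_1(s)+1=a_1(s)^2-1.$$
Take $s$ close to $1$ and apply Doob's inequality.

*(ii) Every vertex of $\lambda$ outside $K_{3/4}$ is visited by $Y$ before $T_\rho$.* Let $\eta$ be $\lambda$ stopped on leaving $K_{1/2}$, and let $h^\eta$ be the probability that $X$ avoids $\eta$. In each dyadic annulus between radii $\rho$ and $1/4$, the walk hits $\eta$ with probability at least $c$, by (R1). With (R2), this gives
$$\max_{K_\rho}h^\eta\le C\rho^\alpha h^\eta(y)\quad\text{for }y\text{ near }\partial K_{3/4}.$$
So $X^\eta$ visits $K_\rho$ after leaving $K_{3/4}$ with probability at most $C\rho^\alpha$. Take $\rho$ small and use (L2).

*(iii) $Y[T_s,T_\rho]\subset K_{s'}$.* This follows from (7.1) if $s'$ is close to $1$.

On these three events, every vertex $y$ of $Y[0,T_{s'})$ or of $\lambda\setminus K_{s'}$ satisfies $|v(y)-Y(0)|\le\varepsilon$. Take an independent copy $(Y',\lambda')$. If both copies satisfy (i)–(iii) and $|Y(0)-Y'(0)|>2\varepsilon$, then $Y[0,T_{s'})$ and $\lambda'$ are disjoint.

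Suppose that $Y[0,T_{s'}]$ has diameter at least $r$. If $s'$ is close to $1$, its arguments cover an arc of length $r/3$ starting at $\theta_1$. By (b), with conditional probability at least $cr$, the reversal of $\lambda'$ starts in the middle third of this arc and reaches $K_{2s'-1}$ before moving distance $r/20$. It then meets $Y[0,T_{s'})$. Hence
$$cr\,\mathbb P[\operatorname{diam}Y[0,T_{s'}]\ge r]\le6\varepsilon .$$
Since $\varepsilon$ is arbitrary, the lemma follows. ∎

### 7.2. Proof of Theorem 1.2

One direction is the theorem of [18]. For the other, assume that $\mu_\delta$ converges to $\mathrm{SLE}_\kappa$ as $\delta\to0$. We know that $\kappa=2$ and that (c) holds. It suffices to show that, for fixed $r\in(0,1)$,
$$\lim_{\rho\to0}\limsup_{\delta\to0}\ \nu_\delta[\text{the walk visits }K_\rho\text{ after leaving }K_r]=0. \tag{7.2}$$

Run the walk $X$ on $\delta G$ until it exits the larger disc $\rho^{-1}\mathbb U$. This is a scaled copy of the planar chain with mesh $\rho\delta$, so (7.1) applies to its reversal $Y$. Uniformly over starting points near $\partial K_r$, the probability that $Y$ hits $K_\rho$ before leaving $\mathbb U$ tends to
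$$\frac{\log(1/\rho^2)}{\log(1/\rho r)}\cdot\frac{\log(1/r)}{\log(1/\rho)}=\frac{2\log(1/r)}{\log(1/\rho r)}=:\varepsilon(\rho).$$

Let $N$ be the number of passages of $X$ from $K_\rho$ to the complement of $K_r$. The reversed walk makes $N-1$ such passages. Let $N'$ be the number of excursions from $K_\rho$ back to $K_\rho$ that leave $K_r$ and stay in $\mathbb U$. This number is the same for $X$ and $Y$. Thus
$$\mathbb EN'\le(\varepsilon(\rho)+o(1))\,\mathbb EN.$$

Let $f(y)$ be the probability that $X$, started at $y$, hits $K_\rho$ before leaving $\mathbb U$. Then $\mathbb EN'\ge(\min f)\,\mathbb EN$, where the minimum is over the vertices near $\partial K_r$. By (R2), $f\le C(r)\varepsilon(\rho)$ at all these vertices. Since $\varepsilon(\rho)\to0$, this proves (7.2). ∎

## 8. Convergence of the loop-erasure

We now assume (c). By Lemma 4.2, $X$ and $Y$ are regular. Choose sequences $\rho_n''\ll\rho_n\ll\rho_n'\to0$ so slowly that $\rho_n/\delta_n\to\infty$, that (R1)–(R3) hold down to scale $\rho_n''$, and that $Y[0,T_{\rho_n''}]$ converges to $\widehat B$.

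Call a sequence of random paths a *completion* if it can be coupled with $Y$ as follows. For every fixed $r>0$, with probability tending to $1$, the path consists of $Y[0,T_{\rho_n'}]$ followed by a path in $K_r$. Every completion converges to $\widehat B$.

**Lemma 8.1.** *Let $F_n\subset K_{2\rho_n}$ be a set of vertices containing a path from $0$ to distance $\rho_n/2$. Stop $Y$ on $F_n$, and condition on any possible last edge. The result is a completion, uniformly in these choices.*

*Proof.* Let $q(y)$ be the probability, starting from $y$, of entering $F_n$ by the given edge. For $t\ge4\rho_n$, let $m_-(t)$ and $m_+(t)$ be the infimum and supremum of $q$ on $\{|y|\ge t\}$.

The values of $q$ outside $K_{2t}$ are averages of its values near $\partial K_{2t}$. Apply (R2) around this circle to $q$, to $q-m_-(t)$ and to $m_+(t)-q$. We get
$$m_+(2t)\le Cm_-(2t),\qquad m_+(2t)-m_-(2t)\le(1-c)\big(m_+(t)-m_-(t)\big).$$
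Thus $q$ is constant, up to a factor $1+o(1)$, outside $K_{\rho_n'/2}$. The conditioned walk therefore has density $1+o(1)$ with respect to $Y$ up to $T_{\rho_n'}$.

For the same reason, its probability of leaving $K_r$ between $T_{\rho_n'}$ and its hit of $F_n$ is at most $1+o(1)$ times the unconditioned probability. The latter tends to $0$. Indeed, by (R1), $Y$ hits $F_n$ before $T_{\rho_n''}$ with high probability, and the diameter of $Y[T_{\rho_n'},T_{\rho_n''}]$ tends to $0$ in probability. ∎

### 8.1. Proof of Theorem 1.1

It remains to show that (c) implies (b). It is enough to do so along a further subsequence of any given subsequence. We may thus assume that the annuli
$$\{\rho_n/\delta_n<|y|<1/\delta_n\}$$
are disjoint.

Let $h_n$ be the probability that the walk on $\delta_nG$ leaves $\mathbb U$ before visiting $K_{\rho_n}$. Let $t_n$ be $1/n$ times its smallest positive value. For every vertex $y$ in the $n$th annulus, multiply the weight of each edge $(y,x)$ by $h_n(\delta_nx)+t_n$. The resulting graph $G'$ has the same edges as $G$, so it is planar-irreducible.

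Fix $r>0$. By (R2), $h_n>0$ near $\partial K_r$. From there, the walk on $\delta_nG'$ returns to $K_{\rho_n}$ before leaving $\mathbb U$ with probability at most $1/n$.

After its last visit to $K_{\rho_n}$, and given its first step, this walk is the original walk conditioned to avoid $K_{\rho_n}$. This is because the Doob factors telescope and are constant outside $\mathbb U$. By Lemma 8.1, the reversed walk on $\delta_nG'$ is a completion.

The walk on $\delta_nG'$ therefore converges to Brownian motion. By Theorem 1.1 of [18], the loop-erasure of its reversal converges to $\mathrm{SLE}_2$.

Return to $G$, and let $\eta$ be $\lambda$ stopped on leaving $K_{\rho_n}$. By (L1) and (L2), $\gamma$ has the law of the loop-erasure of the following path: the reversal of $X^\eta$, followed by the reversal of $\eta$. By Lemma 8.1 with $F_n=\eta$, this path is also a completion.

With high probability, the loop-erasures of two coupled completions agree until they first enter $K_r$. Afterwards, each uses only vertices that its underlying path visits after first entering $K_r$. The diameter of that part tends to $0$ in probability as $n\to\infty$ and then $r\to0$, because completions converge to $\widehat B$. Hence $\gamma$ converges to $\mathrm{SLE}_2$. ∎

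### 8.2. Proof of Proposition 1.3

Let $R_n$ increase rapidly, and put $\delta_n=1/R_n$. Let $g_n$ be the Green function of simple random walk in $R_n\mathbb U$ with pole at $0$, extended by zero. For $R_{n-1}\le|y|<R_n$, give each nearest-neighbor edge $(y,x)$ the weight $1+g_n(x)$. Give the remaining edges weight $1$.

Choose $R_n$ so large that $R_{n-1}\le\rho_nR_n$, where $\rho_n$ is the scale of Lemma 8.1 for simple random walk. After its last visit to $K_{\rho_n}$, and given its first step, the rescaled walk is simple random walk conditioned to avoid that disc. Lemma 8.1 gives (c). By Theorem 1.1, $\mu_{\delta_n}$ converges to $\mathrm{SLE}_2$.

On the other hand, $g_n(R_nz)\to\frac2\pi L(z)$. The probability that the rescaled walk from $z$ hits $K_\rho$ before leaving $\mathbb U$ therefore tends to
$$\frac{1+\frac2\pi\log(1/\rho)}{1+\frac2\pi L(z)}\cdot\frac{L(z)}{\log(1/\rho)}.$$
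For $|z|=1/2$, this is bounded below as $\rho\to0$. For Brownian motion the corresponding probability tends to $0$. Hence $\nu_{\delta_n}$ does not converge to Brownian motion. ∎
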